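\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\d{\mathrm{d}}
\def\e{\mathrm{e}}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\I}{\mathbf 1}

\title{\bf Uniform convergence to the quasi-stationary distribution for continuous-state branching processes with competition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\noindent\textit{Abstract:} We consider a non-explosive continuous-state branching process with an arbitrary branching mechanism and a continuous non-decreasing competition function. We show that it dies out and has a unique quasi-stationary distribution if and only if it comes down from infinity and satisfies an explicit extension of Grey's condition. Every initial law is then attracted exponentially fast in total variation. Our main result is an explicit necessary and sufficient condition for this convergence to be uniform in the initial law. The condition holds under the hypotheses of Li, Wang and Zhou, so the constant in their theorem can be chosen independently of the initial law. It can fail for other coefficients, and then the worst-case distance to the quasi-stationary distribution equals one at all times.

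\medskip
\noindent\textit{Key words:} continuous-state branching process; competition; quasi-stationary distribution; uniform convergence; boundary Harnack inequality.

\smallskip
\noindent\textit{MSC (2020) Subject Classification:} 60J80, 60J25, 60K05
\end{quote}

\section{Introduction}

\subsection{Background and main result}

This paper determines when a branching population with competition, conditioned on survival, reaches equilibrium in a time that does not depend on its initial size. Consider the branching mechanism
\[
\Psi(\lambda)=b\lambda+c\lambda^2+\int_0^\infty\big(\e^{-\lambda z}-1+\lambda z\I_{\{z\le1\}}\big)\mu(\d z),\qquad\lambda\ge0,
\]
where $b\in\mathbb R$, $c\ge0$ and $\int_0^\infty(1\wedge z^2)\mu(\d z)<\infty$. Throughout, $\int_x^y$ means $\int_{(x,y]}$. Let $g$ be continuous and non-decreasing on $[0,\infty)$ with $g(0)=0$. The \textit{continuous-state branching process with competition} (CBC-process) of Berestycki et al.\ \cite{BFF} solves
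\begin{equation}\label{sde}
\begin{split}
Y_t={}&Y_0-\int_0^t[bY_s+g(Y_s)]\,\d s+\sqrt{2c}\int_0^t\!\int_0^{Y_{s-}}W(\d s,\d u)\\
&+\int_0^t\!\int_0^1\!\int_0^{Y_{s-}}z\,\tilde M(\d s,\d z,\d u)+\int_0^t\!\int_1^\infty\!\int_0^{Y_{s-}}z\,M(\d s,\d z,\d u).
\end{split}
\end{equation}
Here $W$ is a space-time white noise, $M$ is an independent Poisson random measure of intensity $\d s\,\mu(\d z)\,\d u$, and $\tilde M$ is its compensated version. A quadratic $g$ gives the logistic branching process of Lambert \cite{Lam05}. As in \cite{LWZ}, we assume that \eqref{sde} has a unique non-explosive strong solution. We also exclude the deterministic case $c=0$, $\mu=0$. Then $Y$ is a strong Markov process without negative jumps, absorbed at $0$. Put
\[
\tau_x^-=\inf\{t\ge0:Y_t\le x\},\qquad \tau_x^+=\inf\{t\ge0:Y_t\ge x\}.
\]
A \textit{quasi-stationary distribution} (QSD) is a law $\pi$ on $(0,\infty)$ such that $\PP_\pi(Y_t\in\cdot\mid\tau_0^->t)=\pi$ for all $t\ge0$. We write $\|\nu-\nu'\|=\sup_A|\nu(A)-\nu'(A)|$.

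For $\mu=0$, QSDs were studied by Cattiaux et al.\ \cite{CCL}. Processes with jumps were treated by Li, Wang and Zhou \cite{LWZ} under the following hypotheses.
\begin{itemize}
\item[(A)] Either Grey's condition \cite{Grey} holds, that is, $\Psi$ is eventually positive and $\int^\infty\d\lambda/\Psi(\lambda)<\infty$; or $c=0$, $\liminf_{x\to0}g(x)x^{-\theta}>0$ for some $\theta\in(0,1)$, and $\mu(\d z)\ge Cz^{-2}\d z$ on $(0,1]$ for some $C>0$.
\item[(B)] $\mu(\d z)\le c_0z^{-1-\alpha}\d z$ on $(1,\infty)$ for some $\alpha\in(0,2)$, and $g(x)/g_0(x)\to\infty$ as $x\to\infty$. Here $g_0(x)$ is $x\varphi(x)$, $x\varphi(x)\log x$ or $x^{2-\alpha}$ for $\alpha>1$, $\alpha=1$ or $\alpha<1$ respectively, and $\varphi$ is a positive increasing $C^1$ function with $\int_1^\infty\d x/(x\varphi(x))<\infty$.
\end{itemize}
They obtained a unique QSD $\pi$ and the bound
\begin{equation}\label{old}
\|\PP_\nu(Y_t\in\cdot\mid\tau_0^->t)-\pi\|\le C(\nu)\e^{-\gamma t},
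\end{equation}
with a constant depending on the initial law $\nu$. Li, Zheng and Zhou \cite{LZZ} recently proved \eqref{old} for nonlinear branching processes, under power-type conditions on the coefficients and again with a constant depending on $\nu$. For general processes without negative jumps that are irreducible and die out, Noba and Yamato \cite{NY} showed that there is exactly one QSD if and only if $\infty$ is an entrance boundary. Yamato \cite{Yam} added exponential convergence under the strong Feller property.

Champagnat and Villemonais \cite{CV16} gave an abstract criterion for $C(\nu)$ to be bounded. In \cite{CV18} they reduced it, for one-dimensional diffusions, to coming down from infinity and an estimate of the survival probability near $0$. As remarked in \cite{LWZ}, the estimates needed for this approach are hard to obtain in the presence of jumps. We determine exactly when they hold.

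Our conditions are expressed through the increasing function
\[
G(x)=x+g(x)+c+\int_0^1z(z\wedge x)\,\mu(\d z),\qquad\text{and}\qquad \Delta(x,z)=\int_x^{x+z}\frac{\d u}{G(u)}.
\]
Since $\e^{-u}-1+u$ is comparable to $u\wedge u^2$, the function $G(x)$ is comparable on $(0,1]$ to $x+g(x)+x^2|\Psi(1/x)|$.

\begin{condition}[Extinction]\label{cE}
We have
\begin{equation}\label{E}
\int_0^1\frac{\d x}{G(x)}<\infty,
\end{equation}
and
\begin{equation}\label{D}
c>0\quad\text{or}\quad g(x)+x\Big(b+\int_0^1z\,\mu(\d z)\Big)>0\ \text{ for all }x>0.
\end{equation}
\end{condition}

The integral in \eqref{D} may be infinite, so \eqref{D} only restricts processes of finite variation. If $g(x)=O(x)$ at $0$, Condition \ref{cE} is Grey's condition.

\begin{condition}[Coming down from infinity]\label{cI}
For some $a>0$, $\sup_{x}\EE_x[\tau_a^-]<\infty$.
\end{condition}

\begin{condition}[Uniformity]\label{cU}
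For some $\varepsilon>0$,
\[
\limsup_{x\to0}\frac{x}{\log(1/x)}\int_0^1\big(x^{-\varepsilon\Delta(x,z)}-1\big)^2\mu(\d z)<\infty.
\]
\end{condition}

Our main result requires no lower bound, density or moment for $\mu$, and no strong Feller property.

\begin{theorem}\label{main}
The process $Y$ dies out almost surely from every initial state and has exactly one QSD $\pi$ if and only if Conditions \ref{cE} and \ref{cI} hold. In that case there are $C,\gamma>0$ with the following properties.
\begin{itemize}
\item[\rm(i)] For every law $\nu$ on $(0,\infty)$ and every $t\ge0$, \eqref{old} holds with $C(\nu)=C/\int(1\wedge x^2)\,\nu(\d x)$.
\item[\rm(ii)] If Condition \ref{cU} holds, then
\begin{equation}\label{unif}
\sup_\nu\|\PP_\nu(Y_t\in\cdot\mid\tau_0^->t)-\pi\|\le C\e^{-\gamma t},\qquad t\ge0.
\end{equation}
\item[\rm(iii)] If Condition \ref{cU} fails, then
\[
\sup_{x>0}\|\PP_x(Y_t\in\cdot\mid\tau_0^->t)-\pi\|=1\qquad\text{for every }t>0.
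\]
\end{itemize}
\end{theorem}

The next two propositions help to check the conditions.

\begin{proposition}\label{testI}
Condition \ref{cI} implies $\int^\infty\d x/g(x)<\infty$. Conversely, Condition \ref{cI} holds if $\int^\infty\d x/g(x)<\infty$ and
\begin{equation}\label{big}
\limsup_{x\to\infty}\,x\int_1^\infty\mu(\d z)\int_x^{x+z}\frac{\d u}{g(u)}<1.
\end{equation}
In particular, if $\int_1^\infty z\,\mu(\d z)<\infty$, then Condition \ref{cI} is equivalent to $\int^\infty\d x/g(x)<\infty$.
\end{proposition}

Thus every condition in Theorem \ref{main} is explicit when the large jumps have finite mean. For infinite mean the theorem remains an equivalence, but we do not reduce Condition \ref{cI} to an exact integral test. Earlier sufficient conditions of this kind are due to Leman and Pardo \cite{LP} and Rebotier \cite{Reb}, and Foucart \cite{Fou} classified the logistic case.

\begin{proposition}\label{testU}
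Assume \eqref{E}. Condition \ref{cU} holds in each of the following cases:
\begin{itemize}
\item[\rm(a)] $\liminf_{x\to0}G(x)/(x\log(1/x))>0$;
\item[\rm(b)] Grey's condition holds, or $g(x)/x$ is non-increasing near $0$;
\item[\rm(c)] $\int_0^1z^\beta\mu(\d z)<\infty$ for some $\beta\in(0,1)$.
\end{itemize}
\end{proposition}

\begin{corollary}\label{cor}
Under {\rm(A)} and {\rm(B)}, the uniform bound \eqref{unif} holds.
\end{corollary}

Uniformity is nevertheless not automatic.

\begin{example}\label{ex}
Let $b=c=0$, $x_n=\e^{-n^3}$, and
\[
\mu(\d z)=\frac{\I_{\{z\le1/\e\}}\,\d z}{z^2\log^2z},\qquad g(x)=x^2+\min\Big\{\sqrt x,\ \inf_{n\ge1}\frac{n^2(x\vee x_n)^2}{x_n}\Big\}.
\]
The function $g$ is continuous and increasing, and $\int_0^1\d x/g(x)\le2+\sum_n2n^{-2}$. The jumps are bounded, so there is no explosion, and Conditions \ref{cE} and \ref{cI} hold. We have $G(x_n)\le(n^2+3)x_n$. For $x=x_n/2$ this gives $\Delta(x,z)\ge1/(2n^2+6)$ when $z\ge x$, while $x\mu[x,2x]\ge1/(2\log^2x)$. Along these points the expression in Condition \ref{cU} grows exponentially in $n$, for every $\varepsilon>0$. So Theorem \ref{main}(iii) applies.
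\end{example}

\subsection{Strategy of the approach}

We compare the probability of surviving with the probability of reaching a fixed level. Let
\[
\zeta_r=\tau_0^-\wedge\tau_r^+,\qquad h_r(x)=\PP_x(\tau_r^+<\tau_0^-).
\]
The theorem follows from five propositions.

\begin{proposition}\label{p1}
Condition \ref{cE} holds if and only if $\PP_x(\tau_0^-<\infty)>0$ for all $x>0$. Under \eqref{E} there are $\delta_0\in(0,1)$ and $C>0$ such that
\begin{equation}\label{hb}
x^2/4\le h_r(x)\le Cx/r,\qquad0<x<r\le\delta_0.
\end{equation}
\end{proposition}

\begin{proposition}\label{p2}
Suppose that $Y$ dies out almost surely from every initial state and that Condition \ref{cI} fails. Then $Y$ has either no QSD or infinitely many.
\end{proposition}

\begin{proposition}\label{p3}
Under Conditions \ref{cE} and \ref{cI}, $\sup_x\EE_x[\tau_0^-]<\infty$. Moreover, there are a QSD $\pi$ and constants $\gamma>0$, $\delta\in(0,\delta_0]$ and $(C_s)_{s\ge0}$ such that, for all $\nu$ and $t\ge s\ge0$,
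\begin{equation}\label{ren}
\|\PP_\nu(Y_t\in\cdot\mid\tau_0^->t)-\pi\|\le C_s\e^{-\gamma t}\Big(1+\frac{\PP_\nu(\tau_0^->s)}{\nu(h_\delta)}\Big).
\end{equation}
\end{proposition}

The link between Condition \ref{cU} and the ratio in \eqref{ren} is the following property.

\medskip\noindent\textbf{(H) (H\"older bound)} There are $t_1,\kappa>0$ such that $\PP_x(\tau_0^->t_1)\le x^\kappa$ for all small $x$.

\begin{proposition}\label{p4}
Under \eqref{E}, Condition \ref{cU} is equivalent to {\bf(H)}.
\end{proposition}

\begin{proposition}[Boundary Harnack inequality]\label{p5}
Assume \eqref{E} and {\bf(H)}. For each $\delta\in(0,\delta_0]$ there are $t_0,C>0$ such that $\PP_x(\tau_0^->t_0)\le Ch_\delta(x)$ for all $x>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
Conditions \ref{cE} and \ref{cI} are necessary by Propositions \ref{p1} and \ref{p2}. Suppose that they hold. Then $Y$ dies out by Proposition \ref{p3}. Assertion (i) follows from \eqref{hb} and \eqref{ren} with $s=0$, and it implies that $\pi$ is the only QSD. Assertion (ii) follows from Propositions \ref{p4} and \ref{p5} and \eqref{ren} with $s=t_0$; the times $t<t_0$ are covered by enlarging $C$.

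Suppose that Condition \ref{cU} fails, and fix $t>0$. By Proposition \ref{p4}, $\PP_x(\tau_0^->t)/x$ is unbounded as $x\to0$. For $r\le\delta_0$, \eqref{hb} then gives
\[
\inf_{x>0}\PP_x(Y_t\ge r\mid\tau_0^->t)\le\inf_{x>0}\frac{h_r(x)}{\PP_x(\tau_0^->t)}=0.
\]
Hence the supremum in (iii) is at least $\pi[r,\infty)$, which tends to $1$ as $r\to0$.
\end{proof}

The main new steps are Propositions \ref{p4} and \ref{p5}. The latter has to be proved without knowing the order of $h_\delta$ at $0$. We do this by showing that a conditioned ascent is no slower than a conditioned descent, in the sense of exponential moments (Lemma \ref{updown}). This inequality was suggested by Wilson's algorithm \cite{Wil}, although the proof does not use it. A comparable logarithmic threshold governs asymptotic intrinsic ultracontractivity of Feynman--Kac semigroups; see Kaleta and L\H{o}rinczi \cite{KL}.

Proposition \ref{p2} is essentially a case of \cite[Theorem 5.3]{NY}, and we include a short direct proof. Proposition \ref{p3} rests on classical renewal theory. The non-singularity it needs comes from moving one jump time, a device used for L\'evy processes with drift by Nourdin and Simon \cite{NS}.

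\section{Proof}

The letter $C$ denotes a constant that may change from line to line. We write
\[
K(x)=G(x)/x,\qquad \ell(x)=\log(1/x),\qquad H(x)=\int_0^x\frac{\d u}{G(u)},
\]
and $P_t^0f(x)=\EE_x[f(Y_t);t<\tau_0^-]$. Under \eqref{E}, $1/K(x)\le H(x)\to0$ as $x\to0$.

We split the generator of $Y$ as
\[
Lf(x)=L_0f(x)+(1-b)xf'(x)+x\int_1^\infty[f(x+z)-f(x)]\,\mu(\d z),
\]
where
\[
L_0f(x)=-[x+g(x)]f'(x)+cxf''(x)+x\int_0^1[f(x+z)-f(x)-zf'(x)]\,\mu(\d z).
\]
Let $0<y\le x\le r$, and let $f$ be bounded and continuous on $[y,\infty)$ and $C^2$ near $[y,r]$. By It\^o's formula, $f(Y_t)-\int_0^tLf(Y_s)\,\d s$, stopped at $\tau_y^-\wedge\tau_r^+$, is a $\PP_x$-martingale. We refer to this as Dynkin's formula, and pass to $y=0$ or $r=\infty$ using $\tau_y^-\uparrow\tau_0^-$ and $\tau_r^+\uparrow\infty$.

For $x>y$ we have $Y_{\tau_y^-}=y$ on $\{\tau_y^-<\infty\}$ under $\PP_x$. By the strong Markov property, $\PP_x(\tau_a^->t)$ and $h_r(x)$ are therefore non-decreasing in $x$.

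\subsection{Extinction}

\begin{lemma}\label{gen}
Let $x>0$ and $f\in C^2[x,\infty)$.
\begin{itemize}
\item[\rm(i)] If $\sqrt y f'(y)$ is non-negative and non-increasing, then $L_0f(x)\le-G(x)f'(x)/6$.
\item[\rm(ii)] If $|f'(y)|+y|f''(y)|\le A$ for all $y\ge x$, then $|L_0f(x)|\le2AG(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (i) we have $xf''(x)\le-f'(x)/2$ and, with $u=z/x$,
\begin{align*}
f(x+z)-f(x)-zf'(x)&\le f'(x)\int_0^z\big[(1+s/x)^{-1/2}-1\big]\,\d s\\
&=-xf'(x)\big(\sqrt{1+u}-1\big)^2\le-\tfrac16xf'(x)(u\wedge u^2).
\end{align*}
In case (ii) the left side is at most $2Ax(u\wedge u^2)$ in absolute value. Both claims follow because $x^2(u\wedge u^2)=z(z\wedge x)$.
\end{proof}

We use two regularizations of $1/G$:
\[
v(x)=\frac1x\int_x^{2x}\frac{\d u}{G(u)},\qquad w(x)=\frac1{\sqrt x}\int_{x/2}^\infty\frac{\d u}{\sqrt u\,G(u)}.
\]
Both are $C^1$ and non-increasing on $(0,\infty)$, as is $\sqrt x\,w(x)$, and
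\begin{equation}\label{vw}
\frac1{G(2x)}\le v(x)\le\frac1{G(x)},\qquad x|v'(x)|\le\frac2{G(x)},\qquad w(x)\ge\frac1{2G(x)}.
\end{equation}
Under \eqref{E}, $\phi(x):=\int_0^xw(u)\,\d u$ is finite by Fubini's theorem.

\begin{lemma}\label{reach}
Let $0<y<x<r$. Then $\PP_x(\tau_r^+<\tau_y^-)>0$. Under \eqref{D}, also $\PP_x(\tau_y^-<\tau_r^+)>0$.
\end{lemma}

\begin{proof}
Let $\sigma=\tau_y^-\wedge\tau_r^+$. If $f$ is bounded and $\inf_{[y,r]}Lf>0$, Dynkin's formula gives $\EE_x\sigma<\infty$ and $\EE_xf(Y_\sigma)\ge f(x)$.

Choose $m\ge1$ with $c+\mu(0,m]>0$, and let $f(u)=\exp\{\lambda(u\wedge(r+m))\}$. On $[y,r]$,
\[
Lf/f\ge-\lambda(|b|r+g(r))+y\lambda^2\Big(c+\frac12\int_0^mz^2\mu(\d z)\Big),
\]
which is positive for large $\lambda$. Since $f(y)<f(x)$, the first claim follows.

For the second take $f(u)=\e^{-\lambda u}$, so that $Lf(u)=[\lambda g(u)+u\Psi(\lambda)]f(u)$. As $\lambda\to\infty$, $\Psi(\lambda)/\lambda$ tends to $\infty$ if $c>0$, and to $b+\int_0^1z\,\mu(\d z)$ otherwise. So $\inf_{[y,r]}Lf>0$ for large $\lambda$ by \eqref{D}, and $f(r)<f(x)$.
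\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Assume \eqref{E}. Lemma \ref{gen}(i) and \eqref{vw} give $L_0\phi\le-1/12$. Also $xw(x)\le\phi(x)\to0$ as $x\to0$. Hence $L[\phi(\cdot\wedge2)]\le-1/13$ on some interval $(0,\delta_0]$. For $0\le y<x<r\le\delta_0$, Dynkin's formula yields
\begin{equation}\label{lyap}
\tfrac1{13}\EE_x[\tau_y^-\wedge\tau_r^+]+[\phi(r)-\phi(y)]\,\PP_x(\tau_r^+<\tau_y^-)\le\phi(x)-\phi(y).
\end{equation}
In particular $\PP_x(\tau_0^-<\infty)>0$ for $x<\delta_0$. Under \eqref{D}, Lemma \ref{reach} extends this to all $x$.

For $f(x)=(x\wedge2)^2$ and small $x$,
\[
Lf(x)\ge x\Big[2c+\int_0^\infty(1\wedge z^2)\mu(\d z)-2bx-2g(x)\Big]\ge0.
\]
After decreasing $\delta_0$, this gives the lower bound in \eqref{hb}. For $f(x)=1-\e^{-\lambda x}$ we have $Lf(x)=-[\lambda g(x)+x\Psi(\lambda)]\e^{-\lambda x}$. If $c>0$ or $\int_0^1z\,\mu(\d z)=\infty$, choose $\lambda>0$ with $\Psi(\lambda)\ge0$. Otherwise $K(x)\to\infty$ forces $g(x)/x\to\infty$ as $x\to0$, and we take $\lambda=1$. In both cases $Lf\le0$ near $0$. Decreasing $\delta_0$ again, we get $h_r(x)\le f(x)/f(r)\le Cx/r$.

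Suppose next that \eqref{E} fails, and let $f(x)=\int_x^\infty\e^{-u}v(u)\,\d u$. Then $f(0+)=\infty$, and $Lf\le C$ on $(0,\infty)$ by Lemma \ref{gen}(ii) and \eqref{vw}. So $f(y)\PP_x(\tau_y^-\le t)\le f(x)+Ct$ for $y<x$. Letting $y\to0$ gives $\PP_x(\tau_0^-<\infty)=0$.

Finally, suppose that \eqref{D} fails. Then $c=0$, $b_*:=b+\int_0^1z\,\mu(\d z)$ is finite, and $g(x_0)+b_*x_0\le0$ for some $x_0>0$. The process is the sum of its positive jumps and a drift with velocity $-b_*Y-g(Y)$. For $y\le x_0$ we have $b_*y+g(y)\le|b_*|(x_0-y)$. Thus, under $\PP_{x_0}$,
\[
(x_0-Y_t)^+\le|b_*|\int_0^t(x_0-Y_s)^+\,\d s,
\]
and $Y$ never goes below $x_0$.
\end{proof}

\subsection{Coming down from infinity}

Since $G$ is positive, continuous and increasing, for each $\eta>0$ there is a non-decreasing $G_\eta\in C^1(0,\infty)$ with $G\le G_\eta\le(1+\eta)G$.

\begin{proof}[Proof of Proposition \ref{testI}]
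Assume Condition \ref{cI}, and let $f_n(x)=\int_a^x\e^{-u/n}v(u)\,\d u$. By Lemma \ref{gen}(ii) and \eqref{vw}, $Lf_n\ge-C$ uniformly in $n$. Hence $f_n(x)\le C\,\EE_x[\tau_a^-]$ for $x>a$. Letting $n,x\to\infty$ gives $\int^\infty\d x/G(x)<\infty$, and so $G(x)/x\to\infty$ by monotonicity. As $G(x)-g(x)-x$ is constant for $x\ge1$, we obtain $\int^\infty\d x/g(x)<\infty$.

Conversely, if this integral is finite, then $g(x)/x\to\infty$ and $G(x)\sim g(x)$. The function $f(x)=\int_1^x\d u/G_\eta(u)$ is concave and bounded on $[1,\infty)$. If $\rho<1$ denotes the upper limit in \eqref{big}, then $\limsup_{x\to\infty}Lf(x)\le\rho-1/(1+\eta)$. This is negative for small $\eta$, and Dynkin's formula gives Condition \ref{cI}. For the last assertion, the expression in \eqref{big} is at most $(x/g(x))\int_1^\infty z\,\mu(\d z)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2}]
Let $\pi$ be a QSD. Under $\PP_\pi$ the time $\tau_0^-$ is exponential with some rate $\lambda>0$. Fix $p\in(0,\lambda)$ and put $e(x)=\EE_x[\e^{p\tau_0^-}]$. This function is $\pi$-integrable, hence finite everywhere by monotonicity and Lemma \ref{reach}. As Condition \ref{cI} fails, $e(x)\uparrow\infty$ when $x\to\infty$. The measure
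\[
\nu_x=\frac p{e(x)}\int_0^\infty\e^{pt}P_t^0(x,\cdot)\,\d t
\]
has mass $1-1/e(x)$. For $y<x$ we have $e(x)=\EE_x[\e^{p\tau_y^-}]e(y)$, so keeping only the times $t\ge\tau_y^-$ shows that $\nu_x\ge\nu_y$. Thus $\nu_x$ converges in total variation to a probability measure $\pi_p$ as $x\to\infty$. Since $\|\e^{pt}\nu_xP_t^0-\nu_x\|\le\e^{pt}/e(x)$, we get $\pi_pP_t^0=\e^{-pt}\pi_p$. The $\pi_p$ are therefore distinct QSDs.
\end{proof}

\subsection{Renewal estimate}

In this subsection Conditions \ref{cE} and \ref{cI} are in force. Proposition \ref{p1} and the Markov property give $\inf_x\PP_x(\tau_0^-\le t)>0$ for large $t$. Consequently $\sup_x\EE_x[\tau_0^-]<\infty$.

\begin{lemma}\label{ac}
For $a\in(0,1)$ there is $y>2$ such that the law of $\tau_a^-$ under $\PP_y$ has a non-zero absolutely continuous part.
\end{lemma}

\begin{proof}
If $\mu=0$, then $Y$ is a regular diffusion on $(0,\infty)$, whose passage times have densities \cite[Section 4.11]{IM}. So let $z_0>0$ belong to the support of $\mu$.

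By Proposition \ref{testI}, $k(x):=g(x)/x\to\infty$ as $x\to\infty$. Choose $y>2$ with $k(y+z_0)>k(y)$. Take $0<\rho<(z_0\wedge1)/6$ so small that $\max_Ik\le\min_{I'}k$, where
\[
I=[y-2\rho,y+2\rho],\qquad I'=[y+z_0-3\rho,y+z_0+3\rho].
\]
With $\Lambda=g(y+z_0+1)$, the monotonicity of $g$ gives
\begin{equation}\label{osl}
0\le k(x)\le\Lambda,\qquad k(x')-k(x)\ge-\Lambda(x'-x),\qquad1\le x\le x'\le y+z_0+1.
\end{equation}

We use the time change of Lamperti \cite{Lamp}. Let $T$ be the inverse of $t\mapsto\int_0^tY_r\,\d r$, and put $X_s=Y_{T(s)}$. Until $X$ reaches $1$,
\begin{equation}\label{lamp}
X_s=y+N_s-\int_0^sk(X_r)\,\d r,\qquad T(s)=\int_0^s\frac{\d r}{X_r},
\end{equation}
where $N$ has the characteristics of the L\'evy process with Laplace exponent $\Psi$. On an enlarged space we extend $N$ to such a L\'evy process. Write $N=N'+N''$, where $N''$ is the sum of the jumps with sizes in $[z_0-\rho,z_0+\rho]$. Let $\Omega_0$ be the event that $\sup_{s\le s_0}|N'_s|\le\rho$ and that $N''$ jumps exactly once in $[0,s_0]$. It has positive probability for small $s_0\le\rho/\Lambda$.

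Condition on $\Omega_0$, on $N'$ and on the size of this jump. The jump time is then uniform on $(0,s_0)$. Let $(X^u,T^u)$ solve \eqref{lamp} on $[0,s_0]$ when the jump time is $u$. The path $X^u$ lies in $I$ before time $u$ and in $I'$ from then on, and it is unique by \eqref{osl}. For $u<u'$,
\[
X^{u'}_{u'}-X^u_{u'}=\int_u^{u'}[k(X^u_r)-k(X_r^{u'})]\,\d r\in[0,\Lambda(u'-u)].
\]
On $[u',s_0]$ the difference $D=X^{u'}-X^u$ is absolutely continuous and satisfies $DD'\le\Lambda D^2$. It therefore stays in $[0,\Lambda\e^{\Lambda s_0}(u'-u)]$. Hence $X^u_{s_0}$ is non-decreasing in $u$, and
\[
T^{u'}(s_0)-T^u(s_0)\ge(u'-u)\Big(\frac1{\max I}-\frac1{\min I'}-s_0\Lambda\e^{\Lambda s_0}\Big).
\]
Fix $s_0$ so small that the last bracket is a positive number $\eta$.

Let $Q(x,\cdot)$ be the quantile function of $\tau_a^-$ under $\PP_x$; it is non-decreasing in $x$. Apply the strong Markov property at $T(s_0)$. Under our conditioning, $\tau_a^-$ has the law of $T^u(s_0)+Q(X^u_{s_0},\xi)$, where $u$ and $\xi$ are independent and uniform on $(0,s_0)$ and $(0,1)$. For fixed $\xi$, the difference quotients of this function of $u$ are at least $\eta$. So preimages of null sets are null, and $\PP_y(\tau_a^-\in\cdot\,,\Omega_0)$ is absolutely continuous.
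\end{proof}

We shall use Stone's decomposition \cite{Sto} in the form given in \cite[Theorem VII.2.10]{Asm}. Let $F$ be a law on $(0,\infty)$ with mean $m$, a finite exponential moment and a non-zero absolutely continuous part. Then, for some $\gamma>0$, the measure $\sum_{n\ge0}F^{*n}$ is the sum of a measure with bounded density $1/m+O(\e^{-\gamma t})$ and a finite measure giving mass $O(\e^{-\gamma t})$ to $[t,\infty)$.

\begin{proof}[Proof of Proposition \ref{p3}]
\textit{Step 1: exponential moments.} For the first entrance time $\sigma$ into a closed set and $\lambda>0$, put $\mathcal M(\sigma,\lambda)=\sup_x\EE_x[\e^{\lambda\sigma}]$. By Khas'minskii's lemma this is finite if $\lambda\sup_x\EE_x\sigma<1$. Moreover,
\begin{equation}\label{open}
\mathcal M(\sigma,\lambda)<\infty\quad\Longrightarrow\quad\mathcal M(\sigma,\lambda')<\infty\ \text{ for some }\lambda'>\lambda.
\end{equation}
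Indeed, the kernel $\Gamma f(x)=\EE_x\int_0^\sigma\e^{\lambda t}f(Y_t)\,\d t$ is then bounded, and $\EE_x\int_0^\sigma\e^{(\lambda+\eta)t}\d t=\sum_{n\ge0}\eta^n\Gamma^{n+1}1(x)$.

Let $\lambda_0=\sup\{\lambda:\mathcal M(\tau_0^-,\lambda)<\infty\}>0$. By Lemma \ref{reach}, the process can travel from $1$ to $[2,\infty)$ and back. Repeating such trips shows that $\lambda_0<\infty$ and that $\PP_x(\tau_0^->t)>0$ for all $x,t>0$. By \eqref{open}, $\mathcal M(\tau_0^-,\lambda_0)=\infty$.

By \eqref{lyap}, $\sup_x\EE_x\zeta_\delta\to0$ as $\delta\to0$. Also $\sup_x\EE_x\tau_A^-=\sup_x\EE_x\tau_0^--\EE_A\tau_0^-\to0$ as $A\to\infty$. Fix $\delta\le\delta_0$ and $A>1$ such that $\mathcal M(\zeta_\delta,\lambda_0+1)$ and $\mathcal M(\tau_A^-,\lambda_0+1)$ are finite.

\textit{Step 2: the cycle.} Put $a=\delta/2$ and
\[
R=\inf\{t\ge\tau_\delta^+:Y_t=a\},\qquad\hat F(\lambda)=\EE_a[\e^{\lambda R};R<\infty].
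\]
Almost surely $\{R<\infty\}=\{\tau_\delta^+<\tau_0^-\}$. Decomposing the path into cycles gives
\begin{equation}\label{geo}
\EE_a[\e^{\lambda\tau_0^-}]=\EE_a[\e^{\lambda\zeta_\delta};R=\infty]\sum_{n\ge0}\hat F(\lambda)^n.
\end{equation}
Thus $\hat F(\lambda)<1$ for $\lambda<\lambda_0$, and $\hat F(\lambda_0)\le1$. On the other hand,
\[
\hat F(\lambda_0)\ge\PP_a(\tau_A^+<R\wedge\tau_0^-)\,\EE_A[\e^{\lambda_0\tau_a^-}],
\]
and the probability here is positive by Lemma \ref{reach}. So $\mathcal M(\tau_a^-,\lambda_0)\le\mathcal M(\tau_A^-,\lambda_0)\EE_A[\e^{\lambda_0\tau_a^-}]<\infty$. By \eqref{open} there is $\lambda_1\in(\lambda_0,\lambda_0+1)$ with $\mathcal M(\tau_a^-,\lambda_1)<\infty$, and then $\sup_x\EE_x[\e^{\lambda_1(R\wedge\tau_0^-)}]<\infty$.

If $\hat F(\lambda_0)<1$, then \eqref{geo} would give $\mathcal M(\tau_0^-,\lambda_0)<\infty$. Therefore $F(\d t)=\e^{\lambda_0t}\PP_a(R\in\d t)$ is a probability measure on $(0,\infty)$, and it has an exponential moment. With positive probability the cycle exceeds the level $y$ of Lemma \ref{ac}, and it then ends with a passage from $y$ to $a$. So $F$ has a non-zero absolutely continuous part.

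\textit{Step 3: convergence.} Let $f$ be Borel with $|f|\le1$. The locally bounded function $u_f(t)=\e^{\lambda_0t}P_t^0f(a)$ solves $u_f=z_f+F*u_f$, where
\[
z_f(t)=\e^{\lambda_0t}\EE_a[f(Y_t);t<R\wedge\tau_0^-],\qquad|z_f(t)|\le C\e^{-(\lambda_1-\lambda_0)t}.
\]
Let $m$ be the mean of $F$, and define a finite non-zero measure by $\varpi(f)=m^{-1}\int_0^\infty z_f(t)\,\d t$. Stone's decomposition gives $\gamma\in(0,\lambda_1-\lambda_0)$ such that $|u_f(t)-\varpi(f)|\le C\e^{-\gamma t}$, uniformly in $f$. It follows that $\varpi(P_s^0f)=\e^{-\lambda_0s}\varpi(f)$, so $\pi=\varpi/\varpi(1)$ is a QSD.

For a general starting point,
\[
\e^{\lambda_0t}P_t^0f(x)=\e^{\lambda_0t}\EE_x[f(Y_t);t<R\wedge\tau_0^-]+\EE_x[\e^{\lambda_0R}u_f(t-R);R\le t].
\]
Put $\bar h(x)=\EE_x[\e^{\lambda_0R};R<\infty]\ge h_\delta(x)$. For $t\ge s$ we obtain
\begin{align*}
|\e^{\lambda_0t}P_t^0f(x)-\bar h(x)\varpi(f)|&\le\e^{\lambda_0t}\PP_x(\zeta_\delta>t)+C\e^{-\gamma t}\EE_x[\e^{\lambda_1R};R<\infty]\\
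&\le C\e^{-\gamma t}\EE_x\big[\e^{\lambda_1\zeta_\delta};\ \zeta_\delta>s\text{ or }\tau_\delta^+<\tau_0^-\big]\\
&\le C\e^{\lambda_1s}\e^{-\gamma t}\big[h_\delta(x)+\PP_x(\tau_0^->s)\big].
\end{align*}
The last line uses the Markov property at time $s$. Now integrate with respect to $\nu$ and normalize, using $\|m_1/m_1(1)-m_2/m_2(1)\|\le2\|m_1-m_2\|/m_2(1)$ for finite non-zero measures $m_1,m_2$. This gives \eqref{ren}.
\end{proof}

\subsection{H\"older bound}

From now on we assume \eqref{E}. Define
\[
J(x,\theta)=x\int_0^1\big(\e^{\theta\Delta(x,z)}-1\big)^2\mu(\d z).
\]
Condition \ref{cU} says that $J(x,\varepsilon\ell(x))=O(\ell(x))$ as $x\to0$.

\begin{proof}[Proof that Condition \ref{cU} implies {\bf(H)}]
If $c>0$, then $\phi(x)\le C\sqrt x$, and {\bf(H)} follows from \eqref{lyap}. So let $c=0$.

Put $\theta=\beta\ell(r)$. We shall first fix a small $\beta\in(0,\varepsilon\wedge1)$ and then take $r$ small. Until $\beta$ is fixed, the constants $C$ depend on neither. Since $J(x,\theta)/\theta^2$ is non-decreasing in $\theta$, Condition \ref{cU} gives
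\begin{equation}\label{Jsmall}
J(x,\theta)\le C\theta^2/\ell(x)\le C\beta\theta,\qquad0<x\le r.
\end{equation}
For a constant $p_0\in(0,1/8)$ define
\[
p(x)=\Big(\frac1{p_0}+\frac1{\theta xw(x)}\Big)^{-1},\qquad\psi(x)=\int_0^x\frac{p(u)}u\,\d u,\qquad H_1(x)=\int_0^x\frac{\d u}{G_1(u)},
\]
where $G\le G_1\le2G$ is the smoothing introduced above. Our test function is
\[
V(x)=\exp\{\psi(x\wedge2)+\theta H_1(x\wedge2)\}.
\]
It satisfies $1\le V\le\e^{C_1\theta}$ with $C_1=\phi(2)+H(2)$. For $s,s'\ge0$ we have $\e^{s+s'}-1-s-s'\le(\e^s-1)^2+(\e^{s'}-1)^2$. Hence, for $x\le r$,
\begin{equation}\label{LV}
\frac{L_0V(x)}{V(x)}\le L_0\psi(x)+x\int_0^1\big(\e^{\psi(x+z)-\psi(x)}-1\big)^2\mu(\d z)+\theta L_0H_1(x)+J(x,\theta).
\end{equation}

The function $\sqrt x\,\psi'(x)$ is non-increasing, so $L_0\psi\le-pK/6$ by Lemma \ref{gen}(i). With $u=z/x$, the increment $\psi(x+z)-\psi(x)$ is at most $p_0\log(1+u)$ and at most $2p(x)(\sqrt{1+u}-1)$. The integrand in \eqref{LV} is thus bounded by
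\[
2p_0p(x)\log(1+u)\big(\sqrt{1+u}-1\big)(1+u)^{1/4}\le C_0p_0p(x)(u\wedge u^2),
\]
with an absolute constant $C_0$. Fix $p_0\le1/(12C_0)$. The first two terms in \eqref{LV} then add up to at most $-pK/12$. If $C_1\beta\le1$, we also have
\[
(LV-L_0V)/V\le|1-b|\big(p_0+\theta H(r)\big)+\mu(1,\infty)\,r^{1-C_1\beta}\le\beta\theta
\]
on $(0,r]$, once $r$ is small. Therefore
\begin{equation}\label{LV2}
LV/V\le-pK/12+\theta L_0H_1+C\beta\theta\qquad\text{on }(0,r].
\end{equation}

Suppose that $K(x)\ge\theta$. By \eqref{vw}, $pK\ge\frac12\min\{p_0K,\theta/2\}\ge p_0\theta/2$ at $x$. Also $L_0H_1\le0$ by concavity. So the right side of \eqref{LV2} is at most $-p_0\theta/24+C\beta\theta$.

Suppose that $K(x)<\theta$, and put $\Sigma=\int_0^xz^2\mu(\d z)$. Dropping the non-positive contribution of the jumps $z\le x$ gives
\[
L_0H_1(x)\le-\frac12+\frac\Sigma{G(x)}+x\int_x^1\Delta(x,z)\,\mu(\d z).
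\]
Since $x\mu(x,1]\le K(x)$, the Cauchy--Schwarz inequality yields
\[
\theta x\int_x^1\Delta(x,z)\,\mu(\d z)\le\big(K(x)J(x,\theta)\big)^{1/2}.
\]
For $z\le x$ we have $\Delta(x/2,z)\ge z/(2G(x))$, so $J(x/2,\theta)\ge x\theta^2\Sigma/(8G(x)^2)$. As $\Sigma\le xK(x)$, it follows that
\[
\theta\Sigma/G(x)\le\big(8K(x)J(x/2,\theta)\big)^{1/2}.
\]
By \eqref{Jsmall}, the right side of \eqref{LV2} is in this case at most $-\theta/2+C\sqrt\beta\,\theta$.

We can now fix $\beta$ so that $LV\le-(p_0\theta/30)V$ on $(0,r]$ for all small $r$. Then $\e^{p_0\theta t/30}V(Y_t)$, stopped at $\zeta_r$, is a supermartingale, and
\[
\PP_x(\zeta_r>t)\le\exp\{C_1\theta-p_0\theta t/30\}.
\]
For $t_1=30(C_1+1/\beta)/p_0$ the right side equals $r$. Taking $r=\sqrt x$ and using \eqref{hb}, we get $\PP_x(\tau_0^->t_1)\le r+h_r(x)\le C\sqrt x$ for small $x$.
\end{proof}

The converse rests on a lower bound for the survival probability.

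\begin{lemma}\label{sub}
Assume {\bf(H)} and put $\varepsilon_1=\kappa/(40t_1)$. Let $0<x_0<x_1$ with $x_1$ small. Let $\chi\in C^2[x_0,\infty)$ be concave, with $\chi(x_0)=0$, $\chi=1$ on $[x_1,\infty)$ and $L\chi\ge-A$ on $(x_0,\infty)$. If $0<A\le\varepsilon_1\ell(x_1)$, then
\[
x_0\int_0^1\Big(\exp\Big\{\frac{\varepsilon_1\ell(x_1)}{2A}\Big(1\wedge\frac z{x_1}\Big)\Big\}-1\Big)^2\mu(\d z)\le8\varepsilon_1\ell(x_1).
\]
\end{lemma}

\begin{proof}
Let $n=\lfloor4\varepsilon_1\ell(x_1)/A\rfloor\ge4$, $m=2n$, $j(z)=\frac12(1\wedge(z/x_1))$ and $B_m(s)=(1+s)^m-1-ms$. We claim that
\begin{equation}\label{Bm}
x_0\int_0^1B_m(j(z))\,\mu(\d z)<mA.
\end{equation}
Suppose not. Define $V=\chi^m$ on $[x_0,\infty)$ and $V=0$ on $[0,x_0]$. This is a $C^2$ function, $LV$ is bounded, and $LV\ge0$ on $[0,x_0]$. For $y>x_0$, convexity gives $B_m(s/\chi(y))\ge B_m(s)/\chi(y)$, and so
\[
LV(y)\ge\chi(y)^{m-1}\Big[mL\chi(y)+y\int_0^1B_m\big(\chi(y+z)-\chi(y)\big)\mu(\d z)\Big].
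\]
If $\chi(y)\le1/4$, then $\chi(y+z)-\chi(y)\ge j(z)$ by concavity, and $LV(y)\ge0$. Otherwise $LV(y)\ge-4mAV(y)$. Hence $\e^{4mAt}V(Y_t)$ is a submartingale, and
\[
\PP_{x_1}(\tau_0^->t_1)\ge\EE_{x_1}V(Y_{t_1})\ge\e^{-4mAt_1}\ge x_1^{4\kappa/5}.
\]
This contradicts {\bf(H)} and proves \eqref{Bm}. For $s\in[0,1]$,
\[
B_{2n}(s)=\big((1+s)^n-1\big)^2+2B_n(s)\ge(\e^{ns/2}-1)^2.
\]
The lemma follows, since $n/2\ge\varepsilon_1\ell(x_1)/A$ and $mA\le8\varepsilon_1\ell(x_1)$.
\end{proof}

Write $J(x,\varepsilon\ell(x))=J_1+J_2+J_3$, where the three terms come from $z\in(0,x]$, $z\in(x,x^{1/4}]$ and $z\in(x^{1/4},1]$. We record three bounds that need only \eqref{E}. First, $\Delta(x,z)\le z/G(x)$ and $\int_0^xz^2\mu(\d z)\le G(x)$. So, for $a>0$ and $\varepsilon\le1$,
\begin{equation}\label{J1}
J_1\le a^{-1}\e^{2/a}\ell(x)\qquad\text{if }K(x)\ge a\ell(x).
\end{equation}
Second, $\int_y^1\sqrt z\,\mu(\d z)\le y^{-3/2}G(y)$, and $\Delta(x,z)\le\int_x^{2z}\d u/G(u)$ for $z\ge x$. By Fubini's theorem,
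\begin{equation}\label{J2}
x\int_x^1\Delta(x,z)\sqrt{z/x}\,\mu(\d z)\le\sqrt x\int_x^\infty(u/2)^{-3/2}\,\d u\le6.
\end{equation}
Third, $\mu(x^{1/4},1]\le Cx^{-1/2}$, so
\begin{equation}\label{J3}
J_3\le Cx^{1/2-2\varepsilon H(2)}\le C\qquad\text{if }4\varepsilon H(2)\le1.
\end{equation}

\begin{proof}[Proof that {\bf(H)} implies Condition \ref{cU}]
Let $x$ be small. By \eqref{J3} it suffices to bound $J_1$ and $J_2$ by $C\ell(x)$ for small $\varepsilon$.

Fix a smooth concave function $\chi_0$ on $[1/2,\infty)$ with $\chi_0(1/2)=0$ and $\chi_0=1$ on $[1,\infty)$. Take $x_0=x/2$, $x_1=x$ and $\chi(y)=\chi_0(y/x)$. By Lemma \ref{gen}(ii) and $K\ge1$, we have $L\chi\ge-A$ with $A=C_2K(x)$, where $C_2$ does not depend on $x$. If $A\le\varepsilon_1\ell(x)$, then Lemma \ref{sub} and $\Delta(x,z)\le z/G(x)$ give $J_1\le16\varepsilon_1\ell(x)$ for $\varepsilon\le\varepsilon_1/(2C_2)$. Otherwise \eqref{J1} applies with $a=\varepsilon_1/C_2$.

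Next let $x<z\le x^{1/4}$. Fix a smooth non-increasing $\omega$ with $\omega=1$ on $[0,1]$ and $\omega=0$ on $[2,\infty)$. Take $x_0=x/2$, $x_1=2z$ and
\[
\chi(y)=\frac1Z\int_{x/2}^yv(u)\omega(u/z)\,\d u,\qquad Z=\int_{x/2}^{2z}v(u)\omega(u/z)\,\d u.
\]
This function is concave, and $Z\ge\int_{x/2}^z\d u/G(2u)\ge\Delta(x,z)/2$. By Lemma \ref{gen}(ii) and \eqref{vw}, $L\chi\ge-A$ with $A=C_3/\Delta(x,z)$, where $C_3$ depends on neither $x$ nor $z$. Also $\ell(x)/5\le\ell(2z)\le\ell(x)$. Put $D(z)=\ell(x)\Delta(x,z)$ and $D_0=5C_3/\varepsilon_1$. If $D(z)\ge D_0$, then Lemma \ref{sub} applies. Keeping only the jumps of size at least $z$, we find
\[
x\mu[z,1]\le16\varepsilon_1\ell(x)\big(\e^{D(z)/(4D_0)}-1\big)^{-2}\le C\ell(x)\e^{-D(z)/(2D_0)}.
\]
As $D$ is increasing, this means that
\[
x\mu\{z\in(x,x^{1/4}]:D(z)\ge s\}\le C\ell(x)\e^{-s/(2D_0)},\qquad s\ge D_0.
\]
For $\varepsilon<1/(4D_0)$, the set $\{D\ge D_0\}$ therefore contributes at most $C\ell(x)$ to $J_2$. On $\{D<D_0\}$ we have $(\e^{\varepsilon D}-1)^2\le CD$, and \eqref{J2} gives the same bound. This completes the proof of Proposition \ref{p4}.
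\end{proof}

\begin{proof}[Proof of Proposition \ref{testU}]
(a) Suppose that $K\ge a\ell$ near $0$. In view of \eqref{J1} and \eqref{J3}, only $J_2$ has to be estimated. For small $x$, $x<z\le x^{1/4}$ and $\varepsilon\le a/20$,
\[
s:=\varepsilon\ell(x)\Delta(x,z)\le(5\varepsilon/a)\log(2z/x)\le\tfrac14\log(2z/x).
\]
Thus $(\e^s-1)^2\le s\e^{2s}\le s\sqrt{2z/x}$, and \eqref{J2} gives $J_2\le C\ell(x)$.

(b) Near $0$ we have $K\ge K_0$ for a non-increasing $K_0$ with $\int_{0+}\d u/(uK_0(u))<\infty$. Indeed, take $K_0(x)=(G(x)-g(x))/x$ in the first case and $K_0=K$ in the second. Then
\[
\frac{\ell(x)}{2K_0(x)}\le\int_x^{\sqrt x}\frac{\d u}{uK_0(u)}\to0,
\]
so (a) applies.

(c) For $x,z\le1$ we have $\Delta(x,z)\le(z/x)\wedge H(2)$, and so $\Delta(x,z)^2\le C(z/x)^\beta$. Hence $J(x,\varepsilon\ell(x))\le C\ell(x)^2x^{1-\beta-2\varepsilon H(2)}$, which tends to $0$ for small $\varepsilon$.
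\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Each alternative in (A) implies \eqref{E}, and implies that $c>0$ or $\int_0^1z\,\mu(\d z)=\infty$. So Condition \ref{cE} holds. Condition \ref{cU} follows from Proposition \ref{testU}(b) or (a), respectively. Under (B) we have $\int^\infty\d x/g(x)<\infty$, and the expression in \eqref{big} is at most
\[
Cx\int_0^\infty\frac{(s\vee1)^{-\alpha}}{g(x+s)}\,\d s\le\frac{Cx}{g(x)}\int_0^x(s\vee1)^{-\alpha}\,\d s+Cx\int_x^\infty\frac{\d s}{s^\alpha g(s)}.
\]
Both terms tend to $0$ in each of the three ranges of $\alpha$. So Condition \ref{cI} holds, and Theorem \ref{main}(ii) applies.
\end{proof}

\subsection{Boundary Harnack inequality}

Fix $\delta\le\delta_0$, and write $\zeta=\zeta_\delta$ and $h=h_\delta$. For $0<r<\delta$ let
\[
S_r(t)=\int_0^{t\wedge\zeta}\I_{\{Y_s\le r\}}\,\d s,\qquad S_r=S_r(\zeta).
\]

\begin{lemma}\label{updown}
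If $q>0$ and $\sup_x\EE_x[\e^{2qS_r}]<\infty$, then for all $x\in(0,\delta)$,
\[
\EE_x\big[\e^{qS_r}\mid\tau_\delta^+<\tau_0^-\big]\le\EE_r\big[\e^{qS_r}\mid\tau_0^-<\tau_\delta^+\big].
\]
\end{lemma}

\begin{proof}
For $p\in[0,q]$ and Borel $B\subset(0,r]$ set
\begin{gather*}
u_p(x)=\EE_x[\e^{pS_r};\tau_\delta^+<\tau_0^-],\qquad e_p(x)=\EE_x[\e^{pS_r};\tau_0^-<\tau_\delta^+],\\
\Gamma_p(x,B)=\EE_x\int_0^\zeta\e^{pS_r(t)}\I_B(Y_t)\,\d t.
\end{gather*}
The functions $u_p$ and $e_p$ are bounded, and they are positive on $(0,\delta)$ by \eqref{hb} and \eqref{lyap}. Differentiating under the expectation and using the Markov property, we get
\begin{equation}\label{der}
\partial_pu_p=\Gamma_pu_p,\qquad\partial_pe_p=\Gamma_pe_p.
\end{equation}

Both functions are continuous on $(0,r]$. To see this, let $0<y<y'\le r$ and $\sigma=\tau_y^-\wedge\tau_\delta^+$. If $f$ is either of them, then $f(y')=\EE_{y'}[\e^{pS_r(\sigma)}f(Y_\sigma)]$. By \eqref{lyap}, $\EE_{y'}\sigma$ and $\PP_{y'}(Y_\sigma\ne y)$ tend to $0$ uniformly as $y'-y\to0$. Since $\e^{pS_r(\sigma)}$ is bounded in $L^2$, we get $f(y')-f(y)\to0$.

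Let $I$ be an interval with closure $\bar I\subset(0,r]$. Let $\sigma_I$ be the entrance time into $\bar I$, and put $m=\EE_x[\e^{pS_r(\sigma_I)};\sigma_I<\zeta]$. The strong Markov property gives
\[
\Gamma_p(x,I)\le m\sup_{z\in\bar I}\Gamma_p(z,I),\qquad u_p(x)\ge m\inf_{\bar I}u_p.
\]
A descent from $r$ to $0$ visits every $z\in\bar I$. Therefore
\[
\Gamma_p(r,I)\ge\EE_r\big[\e^{pS_r(\tau_z^-)};\tau_z^-<\tau_\delta^+\big]\,\Gamma_p(z,I)=\frac{e_p(r)}{e_p(z)}\,\Gamma_p(z,I).
\]
Together these inequalities yield
\[
\frac{\Gamma_p(x,I)\inf_{\bar I}u_p}{u_p(x)}\le\frac{\Gamma_p(r,I)\sup_{\bar I}e_p}{e_p(r)}.
\]
Sum over a partition of $(\eta,r]$, let its mesh tend to $0$, and then let $\eta\to0$. By continuity and \eqref{der}, we obtain $\partial_p\log u_p(x)\le\partial_p\log e_p(r)$. Integration over $p\in[0,q]$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p5}]
Choose $r_0<\delta$ so small that the bound in {\bf(H)} holds on $(0,r_0]$, $r_0^{\kappa/3}\le1/2$ and $h(r_0)\le1/2$. Let $r\le r_0$.

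On $\{S_r>nt_1\}$, the process lies in $(0,r]$ at the stopping time $\inf\{t:S_r(t)>nt_1\}$. For $S_r$ to exceed $(n+1)t_1$, it must then survive for a further time $t_1$. By {\bf(H)} and induction, $\PP_x(S_r>nt_1)\le r^{n\kappa}$ for all $x$ and $n$. With $q=\kappa\ell(r)/(3t_1)$, it follows that
\[
\sup_x\EE_x[\e^{2qS_r}]\le r^{-2\kappa/3}\sum_{n\ge0}r^{n\kappa/3}\le r^{-\kappa}.
\]
Let $t_2=3t_1(\kappa+3)/\kappa$, so that $r^{-\kappa}\e^{-qt_2}=r^3$. Markov's inequality and Lemma \ref{updown} give, for all $x$,
\begin{equation}\label{tail}
\PP_x(S_r>t_2)\le r^3,\qquad\PP_x(S_r>t_2,\ \tau_\delta^+<\tau_0^-)\le2r^3h(x).
\end{equation}
On $\{\tau_r^+<\tau_0^-\}$ we have $S_r\ge\tau_r^+$, and the process goes on to reach $[\delta,\infty)$ with conditional probability at least $h(r)$. Hence
\begin{equation}\label{up}
\PP_x(\tau_r^+<\tau_0^-)\le\frac{h(x)}{h(r)},\qquad\PP_x(t_2<\tau_r^+<\tau_0^-)\le2r^3\frac{h(x)}{h(r)}.
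\end{equation}

Put $r_n=2^{-n}r_0$, and split the event $\{\tau_0^->2t_2\}$ according to the smallest $n\ge0$ with $\tau_{r_n}^+<\tau_0^-$. If $n\ge1$, the whole path stays below $r_{n-1}$. Then either $\tau_{r_n}^+>t_2$, or the path spends more than $t_2$ units of time in $(0,r_{n-1}]$ after $\tau_{r_n}^+$. By \eqref{tail}, \eqref{up} and the strong Markov property,
\[
\PP_x(\tau_0^->2t_2)\le h(x)\Big[\frac1{h(r_0)}+\sum_{n\ge1}\frac{2r_n^3+r_{n-1}^3}{h(r_n)}\Big].
\]
The series converges because $h(r_n)\ge r_n^2/4$. This proves the proposition with $t_0=2t_2$.
\end{proof}

\end{document}
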